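\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Estimation of Initial Conditions from a Short Noisy Signal:\\
the Error Law and its Multiscaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the initial state of a $d$-dimensional flow can be
recovered from $m$ samples of a scalar signal, taken in a short window
$\tau$ with noise of size $\eps$. For almost every signal function we find
the fraction of states whose error exceeds $\eta$, up to constants and
uniformly in $\eps$, $\tau$ and $\eta$. No estimator does better, and for
$m\ge 2d+1$ a Newton scheme that needs no initial guess attains this law.
In place of a single exponent, the moments of the noise amplification have
a universal piecewise linear spectrum. Its first branches also occur on
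chaotic attractors. We give the consequences for communication by initial
conditions.
\end{abstract}

\maketitle

The future of a chaotic system is fixed by its present state, but that state
is seldom measured in full. Usually one variable is recorded, and the others
must be inferred from the way it changes. Maybhate, Amritkar and
Kulkarni~\cite{MAK} did this with a Newton-Raphson iteration on $d$ closely
spaced samples. They observed that, given a suitable first guess, it
converges to a final error that scales as $\tau^{-\nu}$ with the window
length $\tau$. They found $\nu=2$ and suggested that this value is universal.

It is natural to ask what accuracy is possible, and for which states.
Several parts of the answer are known. Generically $2d+1$ samples or
derivatives determine every state~\cite{Tak,SYC,GK}. At a regular state,
infinitesimal noise is amplified by $\tau^{-(d-1)}$~\cite{CEFG}, which
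accounts for $\nu=2$ when $d=3$. This description fails near the states where
observability is lost~\cite{LAM,PSL}, and it ignores distant states with
almost the same signal. For a fixed window and a fixed error, Schroer
{\it et al.}~\cite{SSOY} conjectured that such ambiguities affect prediction
on a fraction $\eps^{m-D}$ of a $D$-dimensional attractor. Bara\'nski, Gutman
and \'Spiewak~\cite{BGS} proved the upper bound, with the box dimension and an
arbitrarily small loss in the exponent. Local minimax errors near a singular
sampling schedule were found by Baranowski~\cite{Bar}.

In this letter we obtain the distribution of the optimal error over all
initial states in a ball, with matching upper and lower bounds and with no
relation assumed between noise and window. To our knowledge neither this
law, Eq.~(\ref{law}), nor the spectrum that follows from it,
Eq.~(\ref{zeta}), has been given before. As an application we find the
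precision needed to decode a message stored in initial conditions.

Consider a smooth system $\dot x=F(x)$ in $\mathbb R^d$, $d\ge2$, with flow
$\phi_t$. The initial state is known to lie in a closed ball $B$. We assume
that $B$ contains finitely many equilibria and that the Jacobian at each has
$d$ distinct eigenvalues. A smooth function $h$ is sampled at the times
$t_j=j\tau/(m-1)$, where $m\ge d$. The data are
\begin{equation}
Y=\Phi(x)+\xi,\quad \Phi(x)=\big(h(\phi_{t_j}x)\big)_{j=0}^{m-1},
\quad |\xi|\le\eps .
\end{equation}
An estimator is any rule $Y\mapsto\hat x$; it may depend on $\eps$ and $\tau$.
Its error is $e(x)=\sup_{|\xi|\le\eps}|\hat x-x|$, and $P(\eta)$ denotes the
(outer) volume fraction of $B$ on which $e\ge\eta$. We call the estimator
\emph{consistent} if always $\hat x\in B$ and $|\Phi(\hat x)-Y|\le2\eps$.

Throughout, $0<\tau\le\tau_0$ and $0<\eta\le\eta_0$ with $\tau_0,\eta_0$ small.
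These two numbers and the positive constants $c,C$ depend on $F,h,B,m$, but
not on $\eps,\tau,\eta$. The constants may change from line to line, and
$a\asymp b$ means $cb\le a\le Cb$.

Let $g_k=(F\cdot\nabla)^kh$ be the $k$th time derivative of the signal. Let
$g_k^\tau$ be the $k$th forward difference of the noise-free samples divided
by $t_1^k$. It is a weighted average of $g_k\circ\phi_t$ over
$0\le t\le t_k$, so it is smooth in $(x,\tau)$ and $g_k^0=g_k$. We write a
second state as $x'=x+r\omega$ with $|\omega|=1$, and put
\begin{equation}
G_k^\tau(x,\omega,r)=\int_0^1 dg_k^\tau(x+\lambda r\omega)\,\omega\;d\lambda .
\end{equation}
This equals $[g_k^\tau(x')-g_k^\tau(x)]/r$ for $r\ne0$ and is smooth through
$r=0$. We write $G_k$ for $G^0_k$. The vector $(\tau^kg_k^\tau)_{k<m}$ is a
fixed invertible linear function of $\Phi$. Hence
\begin{equation}
\frac{|\Phi(x')-\Phi(x)|}{r}\asymp\max_{0\le k<m}\tau^k|G_k^\tau(x,\omega,r)| ,
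\label{norm}
\end{equation}
where at $r=0$ the left side is $|D\Phi(x)\omega|$.

The triples $z=(x,\omega,r)$ with $r\ge0$ and $x,x'\in B$ form a compact set
$Z$ of dimension $2d$. The \emph{depth} of $z$ is the largest $n\le m$ with
$G_0(z)=\dots=G_{n-1}(z)=0$. Let $N$ be the greatest depth in $Z$, and $N_0$
the greatest depth at $r=0$. Since $d-1$ homogeneous linear equations for
$\omega$ always have a solution, $d-1\le N_0\le N\le m$. These two integers
are all that our scaling laws retain of the system.

We begin with the method of estimation. Suppose that $N<m$ and $N\le2d$. We
show below that this holds for almost every signal when $m\ge2d+1$. By
compactness $\max_{k\le N}|G_k^\tau|\ge c$ on $Z$, so Eq.~(\ref{norm}) gives,
in $B$,
\begin{equation}
|\Phi(x')-\Phi(x)|\ge c\tau^{2d}|x'-x|,\quad |D\Phi\,\omega|\ge c\tau^{2d}.
\label{lip}
\end{equation}
Put $T_j(y)=\sum_{k\le4d+1}t_j^kg_k(y)/k!$, and let $y_0$ minimize $|T(y)-Y|$
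over $B$. Then iterate
\begin{equation}
y_{i+1}=\arg\min_{y\in B}\big|\Phi(y_i)+D\Phi(y_i)(y-y_i)-Y\big| ,
\label{newton}
\end{equation}
stopping as soon as $|\Phi(y_i)-Y|\le2\eps$.

(I) {\it For every $x\in B$ and $\eps>0$ this procedure stops, and so defines
a consistent estimator. It takes no step if $\eps\ge\tau^{4d+1}$, and at most
$2+\log_2\log_2(1/\eps)$ steps otherwise.}

Indeed, $|T-\Phi|\le C\tau^{4d+2}$ implies
$|\Phi(y_0)-Y|\le\eps+C\tau^{4d+2}$, which settles the first case. In the
second case let $w_i=|y_i-x|$. Equation~(\ref{lip}) gives
$w_0\le C\tau^{2d+1}$. The quantity minimized in Eq.~(\ref{newton}) is at most
$\eps+Cw_i^2$ at $y=x$, and therefore also at $y_{i+1}$. By Eq.~(\ref{lip}),
\[
w_{i+1}\le K(\eps+w_i^2),\qquad K=C\tau^{-2d}\ge1 .
\]
Both $Kw_0$ and $K^2\eps$ are at most $C\tau\le1/4$. Induction gives
$Kw_i\le\max(2K^2\eps,\,2^{-1-2^i})$. Once $2^i\ge\log_2(1/\eps)$, both $w_i$
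and $w_{i+1}$ are at most $2K\eps$. Then
\[
|\Phi(y_{i+1})-Y|\le\eps+C(w_i+w_{i+1})^2\le(1+C\tau)\eps\le2\eps .
\]

Each step (\ref{newton}) is a convex problem. For polynomial $F$ and $h$,
finding $y_0$ is an algebraic problem whose size does not depend on $\tau$ or
$\eps$, and it can be solved exactly, at a cost exponential in
$d$~\cite{BPR}. Starting Newton's method from the derivatives of the signal is
an idea of Paulin {\it et al.}~\cite{PJCB}, who treat a fixed window and small
Gaussian noise. What we need from (I) is its uniformity in $x$, $\tau$ and
$\eps$.

As an illustration take the R\"ossler system~\cite{Ros}
\[
\dot x=\big(-x_2-x_3,\;x_1+\alpha x_2,\;\beta+x_3(x_1-\gamma)\big)
\]
with positive parameters and $h=x_1$, the example of Ref.~\cite{MAK}. With
$\kappa=x_1-\alpha-\gamma$ we have $g_1=-x_2-x_3$ and
\begin{align*}
g_2&=-g_0-\beta+\alpha g_1-\kappa x_3,\\
g_3&=-g_1+\alpha g_2-g_1x_3-\kappa[\beta+(\kappa+\alpha)x_3].
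\end{align*}
The equations $G_0=G_1=0$ force $\omega\parallel(0,1,-1)$. Along this vector
$g_2$ and $g_3$ are affine, with slopes
\begin{equation}
\kappa\qquad\text{and}\qquad g_1+\kappa(\kappa+2\alpha).
\label{ros}
\end{equation}
The first vanishes on the known singular plane~\cite{LAM}. Both vanish on the
line $\kappa=g_1=0$. There $g_4=-g_2+\alpha g_3-g_2x_3$, which has slope
$g_2=-(\alpha+\beta+\gamma)\ne0$. So if this line meets the interior of $B$,
then $N=N_0=\min(m,4)$, and (I) applies with five samples.

We next describe a typical signal. Fix any smooth $h_0$ and let $h=h_0+p$,
where $p$ is a polynomial of degree at most $3m+5$. ``Almost every'' refers
to Lebesgue measure on the coefficients of $p$, as in Ref.~\cite{SYC}. If
$h_0=x_1$ and $p$ is small, then $(h,x_2,\dots,x_d)$ are coordinates on $B$, so
this amounts to observing the first variable of a slightly changed system.

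(II) {\it Almost every $h$ has the following properties.

{\rm(a)} At each point of $Z$ of depth $n\ge d$, the differentials
$dG_0,\dots,dG_{n-1}$ are independent, and if $r=0$ they are independent
together with $dr$. In particular $N\le2d$ and $N_0\le2d-1$.

{\rm(b)} If $N_0\ge d$, some point of depth $N_0$ has $r=0$, $x$ interior to
$B$, and both $\partial(G_0,\dots,G_{d-2})/\partial\omega$ and
$\partial(G_0,\dots,G_{d-1})/\partial(\omega,r)$ invertible.

{\rm(c)} If $N\ge d$, some point of depth $N$ has $r>0$, $x$ and $x'$ interior
to $B$, and $dg_0,\dots,dg_{d-1}$ independent at both $x$ and $x'$.

For $m\ge2d+1$, the values $N_0=2d-1$ and $N=2d$ occur for almost every $p$ in
a nonempty open set.}

Part (a) is the usual transversality argument~\cite{Tak,SYC,GK}, which we
include. By Hermite interpolation, $p$ can prescribe the derivatives of $h$
up to order $m+1$ at any three points. For almost every $p$, the function $h$
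separates the equilibria, and at each of them $dh$ annihilates no complex
eigenvector of $DF$. The covectors $dg_k=dh\,(DF)^k$, $k<d$, are then
independent there. Thus the depth is less than $d$ when $x$ and $x'$ are both
equilibria.

Everywhere else the affine map $p\mapsto(G_0,\dots,G_{m-1})$ is onto. For
$r>0$ this is because $(F\cdot\nabla)^k$ has order exactly $k$ at a point
where $F\ne0$. For $r=0$ it is because $(\omega\cdot\nabla)(F\cdot\nabla)^k$
has order exactly $k+1$. By the transversality theorem~\cite{GP}, for almost
every $p$ and every $n\le m$, zero is a regular value of
$(G_0,\dots,G_{n-1})$ on $\{r>0\}$ and on $\{r=0\}$, with the pairs of
equilibria removed. The same holds on the submanifolds where $x$, $x'$ or both
lie on $\partial B$. This proves (a). It also shows that a zero with $n\ge d$
can be moved within the zero set until $x$ and $x'$ are interior, keeping
$r=0$ if it was so, and can then be moved to $r>0$.

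For (b) and (c) we use model signals. Near a point where $F\ne0$, choose
coordinates $u$ centred there with $F=\partial/\partial u_1$, so that
$g_k=\partial^kh/\partial u_1^k$. With $U_k=u_1^k/k!$ and $2\le J\le d$, put
\begin{align}
h_1&=\sum_{k=0}^{d-1}U_ku_{k+1},\nonumber\\
h_2&=\sum_{k=0}^{d-2}U_ku_{k+1}+\tfrac12U_{d-1}u_d^2\nonumber\\
&\quad+u_d\Big(\sum_{j=1}^{J-2}U_{d-1+j}u_{j+1}+U_{d+J-1}\Big),\label{model}\\
h_3&=u_1+\sum_{k=d}^{2d-2}U_ku_{k-d+2}+U_{2d}.\nonumber
\end{align}
For $h_1$ we have $dg_k=du_{k+1}$ at the origin, for $k<d$. Using $h_1$ at both
$x$ and $x'$ makes all $G_k$ vanish and both determinants in (c) nonzero.

For $h_2$ we have, at the origin, $dg_k=du_{k+1}$ for $k\le d-2$ and $dg_k=0$
for $d-1\le k\le d+J-2$. Take $\omega=\partial/\partial u_d$ and $r=0$. Then
$G_0,\dots,G_{d+J-2}$ vanish, and on $\{r=0\}$
\begin{equation}
(dG_{d-1},\dots,dG_{d+J-2})=(du_d,du_2,\dots,du_{J-1},du_1).
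\label{chart}
\end{equation}
Also $\partial_\omega G_{d-1}=0$ and $\partial_rG_{d-1}=1/2$, so both
determinants in (b) are nonzero. Such coordinates exist whenever $\omega$ is
not parallel to $F(x)$, and $J=d$ covers every depth up to $2d-1$.

Now fix $n$ and consider the pairs $(z,p)$ with $G_0=\dots=G_{n-1}=0$ and
$x,x'$ interior, over $\{r>0\}$ or over $\{r=0\}$. They form an affine bundle.
On each fibre the relevant product of determinants is a polynomial in $p$. By
the models, it is not identically zero for almost every $z$. Its zeros are
therefore a null set in the bundle. Apply Fubini's theorem at the regular
points of the projection $(z,p)\mapsto p$. For almost every $p$, the
determinants are then nonzero almost everywhere on the manifold
$G_0=\dots=G_{n-1}=0$ (everywhere, if it is discrete). This proves (b) and (c).

Finally, by Eq.~(\ref{chart}) with $J=d$, the model $h_2$ gives a nondegenerate
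zero of $(G_0,\dots,G_{2d-2})$ on $\{r=0\}$. At two other points use $h_1$ and
$h_3$, in coordinates $u$ and $u'$. The differences $g_k(x)-g_k(x')$, $k<2d$,
vanish. Their differentials are
\[
du_1-du_1',\ du_2,\dots,du_d,\ -du_2',\dots,-du_d',\ -du_1',
\]
which are independent. Both zeros persist when $p$ is perturbed, and (II) is
proved.

We come to the main question, the size of the error. For $s>0$ define
\begin{equation}
\Pi_{j,n}(s)=\chi_n(s)\prod_{k=j}^{n-1}\min\Big(1,\frac{s}{\tau^k}\Big).
\end{equation}
Here $\chi_n(s)=1$ if $n=m$ or $s\ge\tau^n$, and $\chi_n(s)=0$ otherwise. An
empty product is $1$. The function $\Pi_{j,n}(s)$ is nondecreasing in both $s$
and $n$. Let
\begin{align}
\Psi(\eps,\eta)={}&\Pi_{d-1,N_0}\Big(\frac\eps\eta\Big)
+\int_\eta^1\Pi_{d,N_0}\Big(\frac\eps r\Big)dr\nonumber\\
&+\Pi_{d,N}(\eps).
\label{psi}
\end{align}
The three terms will come from blurring of the true solution, from nearby
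false solutions, and from distant false solutions.

(III) {\it Let $h$ satisfy {\rm(a)--(c)}. For all $\eps>0$, $\tau\le\tau_0$ and
$\eta\le\eta_0$,}
\begin{equation}
c\,\Psi(c\eps,\eta)\le P(\eta)\le C\,\Psi(C\eps,\eta).
\label{law}
\end{equation}
{\it The lower bound holds for every estimator, and the upper bound for every
consistent one.}

For the upper bound we need a covering estimate. A Lipschitz map from a box
with sides $a_1\le\dots\le a_l$ into $\mathbb R^d$ has an image of volume at
most $Ca_{l-d+1}\cdots a_l$. To see this, cover the box by cubes of side
$a=a_{l-d+1}$. At most $C\prod_{i>l-d}(a_i/a)$ cubes are needed, and each has
an image of volume at most $Ca^d$.

Suppose a consistent estimator has $e(x)\ge\eta$. Since
$|\Phi(\hat x)-\Phi(x)|\le3\eps$, Eq.~(\ref{norm}) and compactness give a point
$z=(x,\omega,r)\in Z$ with
\begin{equation}
r\ge\eta,\qquad |G_k^\tau(z)|\le\frac{C\eps}{r\tau^k}\quad(k<m).
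\label{bad}
\end{equation}
We may assume $C\eps/\eta<\tau^{d-1}$, for otherwise the first term of
$\Psi(C\eps,\eta)$ is $1$. Cover $Z$ by finitely many small neighbourhoods,
and consider one whose centre $z_*$ has depth $n$. If $n<m$, then
$|G_n^\tau|\ge c$ on it. So Eq.~(\ref{bad}) requires $\chi_n(C\eps/r)=1$, and
in particular $n\ge d$.

If $z_*$ has $r>0$, then by (a) we can complete
$G_0^\tau,\dots,G_{n-1}^\tau$ to a chart with bounds uniform in $\tau$. In this
chart the set (\ref{bad}) lies in a box with sides of order
$\min(1,C\eps/\tau^k)$, $k<n$, and $2d-n$ sides of order one. We apply the
covering estimate to the projection $z\mapsto x$. It discards the $d$ shortest
sides and leaves a volume at most $C\Pi_{d,n}(C\eps)\le C\Pi_{d,N}(C\eps)$.

If $z_*$ has $r=0$, then $n\le N_0$ and $r$ can be taken as a further
coordinate. We may assume $r\le1/2$ on the neighbourhood. Split the set
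(\ref{bad}) into slabs $R\le r\le2R$, with $R=2^i\eta$ and $i\ge0$. Each slab
lies in a box with sides of order $R$, $\delta_k=\min(1,C\eps/R\tau^k)$ for
$k<n$, and one. The $d$ shortest are $\delta_0,\dots,\delta_{d-2}$ and
$\min(R,\delta_{d-1})$. The projected volume is thus at most
\[
C\,\Pi_{d-1,N_0}(C\eps/R)+CR\,\Pi_{d,N_0}(C\eps/R).
\]
The first expression falls by at least half when $R$ doubles, so its sum over
the slabs is bounded by the first term of Eq.~(\ref{psi}). The second is at
most $C\int_R^{2R}\Pi_{d,N_0}(2C\eps/r)\,dr$, and these integrals add up to
the second term. This proves the upper bound. It also shows that no state has
$e\ge\eta$ when $\Psi(C\eps,\eta)=0$.

For the lower bound we use the standard two-point argument. Suppose that
$X\subset B$ and that $\sigma:X\to B$ is bi-Lipschitz with uniform constants,
with
\begin{equation}
|\sigma(x)-x|\ge2\eta,\qquad|\Phi(\sigma(x))-\Phi(x)|\le\eps .
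\label{pair}
\end{equation}
The data $Y=\Phi(x)$ can arise from both $x$ and $\sigma(x)$, so any estimator
has $e\ge\eta$ at one of them. Hence $X\subset S\cup\sigma^{-1}(S)$ for
$S=\{e\ge\eta\}$, and $P(\eta)\ge c\vol X$. We construct one such pairing for
each term of $\Psi$.

For the first term we work near the point given by (b). If $N_0=d-1$, then
$dg_0,\dots,dg_{d-1}$ are independent everywhere, and we use any interior point
of depth $d-1$ with $r=0$. Solve $G_0^\tau=\dots=G_{d-2}^\tau=0$ for
$\omega=\omega(x,r,\tau)$. Set $r=2\eta$ and $\sigma(x)=x+2\eta\omega$, which is
$C^1$ close to the identity. On this solution the $G_k^\tau$ with
$d-1\le k<N_0$ become functions $v_k(x)$. By (a) they are part of a chart in
$x$ that covers a fixed cube about zero, with bounds uniform in $\eta$ and
$\tau$. Put $s=c\eps/\eta$ and suppose $\chi_{N_0}(s)=1$, since otherwise there
is nothing to prove. Let $X$ be the part of the chart where
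$|v_k|\le\min(1,s/\tau^k)$. Then $\vol X\ge c\Pi_{d-1,N_0}(s)$. For
$N_0\le k<m$ we have $\tau^k|G_k^\tau|\le C\tau^{N_0}\le Cs$. So
Eq.~(\ref{norm}) gives Eq.~(\ref{pair}) if the constant in $s$ is small.

The second term is no larger than the first if $N_0=d-1$. Otherwise we solve
$G_0^\tau=\dots=G_{d-1}^\tau=0$ near the point (b) for $\omega=\omega(x,\tau)$
and $r=\rho(x,\tau)$, allowing $r$ to have either sign. Let
$\sigma(x)=x+\rho\omega$. At $r=0$ the definition of $G_k$ gives
$2\partial_rG_k=\omega\cdot\nabla_xG_k$. Thus at the base point, with $\tau=0$,
the vector $(\delta x,\delta\omega,\delta r)=(\omega,0,-2)$ is tangent to the
solution. It follows that $d\rho(\omega)=-2$ and
$\det D\sigma=1+d\rho(\omega)=-1$, so $\sigma$ is locally bi-Lipschitz. By (a),
$\rho$ and the remaining $v_k=G_k^\tau$, $d\le k<N_0$, are part of a chart in
$x$. Fix a small $r_1$, and define $X$ by $2\eta\le\rho\le r_1$,
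$\chi_{N_0}(s)=1$ and $|v_k|\le\min(1,s/\tau^k)$, now with $s=c\eps/\rho$.
Equation~(\ref{pair}) holds as before, and
\[
\vol X\ge c\int_{2\eta}^{r_1}\!\Pi_{d,N_0}\Big(\frac{c\eps}\rho\Big)d\rho
\ge c\int_\eta^1\!\Pi_{d,N_0}\Big(\frac{c\eps}{2r}\Big)dr .
\]
The last step uses $\eta\le r_1/4$ and the monotonicity of the integrand.

The third term is no larger than the first if $N=d-1$. Otherwise we solve
$g_k^\tau(x')=g_k^\tau(x)$, $k<d$, for $x'=\sigma(x)$ near the point (c). This
is a local diffeomorphism that moves points by at least $2\eta_0$. By (a), the
$v_k=G_k^\tau$ with $d\le k<N$ are part of a chart in $x$. The same choice of
$X$, with $s=c\eps$, gives $\vol X\ge c\Pi_{d,N}(c\eps)$. This completes the
proof of (III).

Three consequences can be read off at once. For $N<m$, the smallest possible
value of $\sup_Be$ is of order one when $\eps\ge C\tau^N$, and of order
$\min(1,\eps/\tau^{N_0})$ when $\eps\le c\tau^N$. On the open set in (II) it
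therefore drops from order one to order $\tau$ as $\eps$ passes through the
scale $\tau^{2d}$. Secondly, for fixed $\eta$ and $\eps=\tau^{d+j}$ with integer
$0\le j<N-d$, gross errors occupy a fraction $P\asymp\tau^{j(j+1)/2}$. Thirdly,
for $N=m$, fixed $\eta$ and $\eps\le\tau^m$,
\begin{equation}
P\asymp\eps^{\,m-d}\,\tau^{-(m-d)(m+d-1)/2}.
\label{gross}
\end{equation}
This is the power of $\eps$ in Ref.~\cite{SSOY} for $D=d$, here for estimation
of the state, from both sides and with its dependence on the window.

We can now answer the question of the exponent. Infinitesimal noise is
amplified by the factor $A(x)=1/\min_{|\omega|=1}|D\Phi(x)\omega|$. The preceding
proof, restricted to $r=0$, gives
\begin{equation}
c\,\Pi_{d-1,N_0}(cs)\le\vol\{A\ge1/s\}\le C\,\Pi_{d-1,N_0}(Cs).
\label{tail}
\end{equation}
For the upper bound the box has $2d-1$ sides, of which
$\delta_0,\dots,\delta_{d-2}$ are discarded. For the lower bound we use the
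first construction with $r=0$. Only (a) at $r=0$ and the first determinant in
(b) are needed. Write $\langle\cdot\rangle$ for the average over $B$, and put
$J=N_0-d+1$, so that $0\le J\le d$.

(IV) {\it Let $q>0$, and let constants depend also on $q$. If $N_0<m$, then
$\langle A^q\rangle\asymp\tau^{-\zeta(q)}$, where}
\begin{equation}
\zeta(q)=\max_{j=0,\dots,J}\Big[(d-1+j)\,q-\frac{j(j+1)}2\Big],
\label{zeta}
\end{equation}
{\it with an extra factor $\log(1/\tau)$ when $q\in\{1,\dots,J\}$. If $N_0=m$,
this holds for $q<J$, and the moments with $q\ge J$ are infinite.}

By Eq.~(\ref{tail}),
$\langle A^q\rangle\asymp\int_0^\infty s^{-q-1}\Pi_{d-1,N_0}(s)\,ds$. The
function $\Pi_{d-1,N_0}$ is $1$ for $s\ge\tau^{d-1}$. For $1\le j\le J$ it is
proportional to $s^j$ on $[\tau^{d-1+j},\tau^{d-2+j}]$ and equals
$\tau^{j(j+1)/2}$ at the left end. Each interval contributes the larger of the
two end values of $s^{-q}\Pi_{d-1,N_0}(s)$, up to a constant. The exception is
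$q=j$, when the two values coincide, are maximal, and acquire a logarithm.
Below $\tau^{N_0}$ the function vanishes if $N_0<m$ and continues as $s^J$ if
$N_0=m$. This proves (IV).

For $N_0<m$ and integer $q\le J+1$, the exponent of $\langle A^q\rangle^{1/q}$ is
therefore
\begin{equation}
\nu_q=\zeta(q)/q=d-1+\frac{q-1}2 .
\label{nu}
\end{equation}
The exponent $d-1$ of Ref.~\cite{CEFG} is the first branch of
Eq.~(\ref{zeta}). Higher moments are governed by rarer and more degenerate
states, much as intensity moments in Berry's theory of twinkling are governed
by caustics of higher codimension~\cite{Ber}.

For the R\"ossler example the two slopes in Eq.~(\ref{ros}) have independent
differentials, and $\partial(G_0,G_1)/\partial\omega$ is invertible at
$\omega\parallel(0,1,-1)$. So (IV) applies to $h=x_1$ with no perturbation. For
$m\ge5$,
\begin{equation}
\zeta(q)=\max(2q,\;3q-1,\;4q-3).
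\end{equation}
The typical exponent is $2$, as measured in Ref.~\cite{MAK}. The root mean
square exponent is $5/2$ and the worst is $4$. With three samples even
$\langle A\rangle$ is infinite.

States are often drawn from an attractor rather than from the whole ball. Let
$\mu$ be a probability measure on $B$, and now let $2\le J\le d$ be an integer
with the following property:
\begin{equation}
\mu\ge\int\theta_*({\rm Lebesgue})\,d\Lambda(\theta).
\label{srb}
\end{equation}
Here $\Lambda$ is a nonzero Borel measure on the $C^1$ embeddings $\theta$ of
the closed unit $J$-ball into the interior of $B$, along which $F$ is nonzero
and tangent. An SRB measure inside $B$ with $J-1$ positive Lyapunov exponents
has this property. Its conditional measures on unstable manifolds have
positive continuous densities~\cite{LY}, and invariance under the flow
supplies one more direction. The Lorenz attractor is an example with
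$J=2$~\cite{Tuc}.

(V) {\it Let $m\ge2d+1$. For almost every $p$ in a nonempty open set, and all
$0<q\le J+1$,}
\begin{equation}
\lim_{\tau\to0}\frac{\log\int A^q\,d\mu}{\log(1/\tau)}=\zeta(q),
\label{attr}
\end{equation}
{\it with $\zeta$ given by Eq.~(\ref{zeta}) for this $J$. The upper limit is at
most $\zeta(q)$ for almost every $p$, without restriction.}

For the upper bound put
$1/a_\tau(x)=\min_\omega\max_{k<m}\tau^k|G_k(x,\omega,0)|$. For almost every $p$
we have $N_0<m$, so $1/a_\tau\ge c\tau^{m-1}$. Taylor expansion of $D\Phi$ in
time, with remainder $O(\tau^m)$, then shows $A\asymp a_\tau$. Near the
equilibria $a_\tau\le C\tau^{-(d-1)}$, by the proof of (II). It remains to treat
a compact set $Q\subset B$ free of equilibria, and countably many such sets
suffice.

Let $x\in Q$, let $p$ range over a fixed ball, and put
$\delta_k=\min(1,s/\tau^k)$. Cover the unit sphere by $C\delta_{d-1}^{1-d}$ caps
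of radius $\delta_{d-1}$. If $a_\tau(x)\ge1/s$, then
$|G_k|\le C\max(\delta_k,\delta_{d-1})$ for all $k<m$ at the centre of some cap.
The map $p\mapsto(G_k)_{k<m}$ is onto, uniformly over $Q$. For each cap these
$p$ therefore have measure at most
$C\delta_{d-1}^{d-1}\prod_{k=d-1}^{m-1}\delta_k$. In total they have measure at
most $C\Pi_{d-1,m}(s)$. The calculation that proved (IV) now gives
\[
\int dp\int_Q a_\tau^q\,d\mu\le C\tau^{-\zeta(q)}\log(1/\tau)
\]
for $q\le J+1$. Here we used that $q<m-d+1$, and that terms with $j>J$ do not
increase the maximum in Eq.~(\ref{zeta}). Multiply by
$i^{-3}\tau^{\zeta(q)}$ and sum over $\tau=2^{-i}$. The sum converges, so for
almost every $p$,
$\int_Qa_\tau^q\,d\mu\le C\tau^{-\zeta(q)}\log^3(1/\tau)$ along this sequence.
Monotonicity of $a_\tau$ extends the bound to all $\tau$. We take $q$ rational
and pass to other $q$ by H\"older's inequality.

For the lower bound choose $\theta_0$ in the support of $\Lambda$. At its
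centre choose the coordinates $u$ so that the disc is tangent to the
directions $u_1,\dots,u_{J-1},u_d$. Choose $p$ so that $h$ has there the
derivatives of $h_2$ up to order $m+1$. Solve
$G_0^\tau=\dots=G_{d-2}^\tau=0$ for $\omega$ at $r=0$. By Eq.~(\ref{chart}) the
next $J$ functions $G_k^\tau$ form a chart on the disc. This remains true, with
uniform bounds, for nearby $p$, nearby $\theta$ and small $\tau$. The first
construction in the proof of (III), applied on each disc and integrated over
$\Lambda$, gives $\mu\{A\ge1/s\}\ge c\Pi_{d-1,d-1+J}(cs)$. Hence
$\int A^qd\mu\ge c\tau^{-\zeta(q)}$, and (V) is proved.

Thus on every chaotic SRB attractor there are such signals, for which the
first three moments have exponents $\nu_q=d-1$, $d-\frac12$ and $d$, whatever
the fractal dimension. The restriction to an open set cannot be dropped. For
the R\"ossler system with $h=x_2$, the map $(g_0,g_1,g_2)$ is linear and
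invertible, so $A\asymp\tau^{-2}$ on $B$ for this and all nearby signals.

We finally apply these results to the communication scheme of
Ref.~\cite{MAK}. There a message is written into the hidden components of the
state and read back from $m=d$ samples. Suppose the transmitted states fill
$B$ and $h$ satisfies (a)--(c). If $N=d$, the third pairing above produces
exactly equal data. A positive fraction of the states is then decoded wrongly
by any receiver, even without noise. With $2d+1$ samples, (I) decodes every
state to accuracy $\eta$ as soon as $\eps\le c\min(\eta\tau^{N_0},\tau^N)$, and
by (III) this precision is necessary up to a constant. A small failure rate is
much cheaper. Take $\eps=\eta\tau^{d-1+j}$ with integer $0\le j<N_0-d+1$, and let
$\eta\to0$ at fixed $\tau$. The last two terms of Eq.~(\ref{psi}) disappear,
leaving $P\asymp\tau^{j(j+1)/2}$. The number of extra bits per sample grows
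linearly in $j$, while the logarithm of the failure rate falls quadratically.
These statements concern reliability only, since anyone who knows $F$ and $h$
can run the same decoder.

In summary, for almost every scalar signal the optimal error in the initial
state obeys a single law, in which the system enters through its dimension
and two integers. With $2d+1$ samples, Newton's method with an algebraic
starting point attains the law. The moments of the noise amplification scale
with the spectrum (\ref{zeta}), whose lowest branch is the previously known
exponent. Our constants are not explicit, and the noise is bounded rather than
random. On attractors we have obtained only the exponents (\ref{attr}). The
full law for an estimator that also knows the attractor is left open.

\end{document}
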